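\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[A short proof of Tikuisis's theorem]{A short proof of Tikuisis's theorem on finite dimensional ordered vector spaces with Riesz interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tikuisis states that, over any subfield $\F$ of $\R$, a directed $n$-dimensional ordered vector space with Riesz interpolation is the limit of a sequence of copies of $(\F^n,\F_{\geq 0}^n)$.
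A short proof is given here, by induction on $n$.
It needs no classification of these spaces, only Riesz decomposition and two textbook facts about closed convex cones.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a short, self-contained proof of the following result.

\begin{thm}[{Tikuisis \cite[Theorem 1.1]{Tikuisis}}]
\label{MainResult}
Fix a field $\F \subseteq \R$.
Every directed ordered $\F$-vector space $(V,V^+)$ of finite dimension $n$ which has Riesz interpolation is the inductive limit of a sequence
\[ (\F^n, \F_{\geq 0}^n) \longrightarrow (\F^n, \F_{\geq 0}^n) \longrightarrow \cdots \]
with positive $\F$-linear connecting maps.
\end{thm}

We write $\F_{\geq 0}$ for the set of nonnegative elements of $\F$.
It makes no difference whether the limit is formed among ordered vector spaces or among ordered abelian groups.

The corresponding assertion over $\Z$ is the unimodularity conjecture of Effros and Shen \cite{EffrosShen:DimGroups}, to which Riedel found a counterexample \cite{Riedel}.
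Theorem \ref{MainResult} implies that the obstruction disappears on tensoring with $\Q$; see Corollary \ref{QSimplicial}.

The proof in \cite{Tikuisis}, which is the only earlier one known to us, has two parts.
First, the representation theorem of Maloney and Tikuisis \cite[Theorem 3.2]{FinRiesz} is invoked to describe $V^+$ by combinatorial data.
That theorem rests on a detailed study of the lattice of ideals and of how the extreme states on different ideals fit together.
Second, two families of matrices are built from the data, and estimates on their inverses show that they produce cones exhausting $V^+$.

The proof below dispenses with both parts.
It considers a single maximal ideal, finds a suitable basis of the quotient by a perturbation, lifts this basis by Riesz decomposition, and leaves the ideal to the inductive hypothesis.
No description of $V^+$ is ever needed, and there are no estimates.

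\section{Preliminaries}
\label{PrelimSec}
Throughout, $\F$ is a subfield of $\R$.
A \textbf{cone} in an $\F$-vector space is a subset which contains $0$ and is closed under addition and under multiplication by $\F_{\geq 0}$.
The smallest cone containing a set $S$ is denoted by $\cone(S)$.

\begin{defn}
An \textbf{ordered vector space} is a pair $(V,V^+)$, where $V^+$ is a cone in the $\F$-vector space $V$ and $V^+ \cap (-V^+) = \{0\}$; we write $x \leq y$ for $y - x \in V^+$.
It is \textbf{directed} if $V = V^+ - V^+$.
It has \textbf{Riesz interpolation} if, whenever $a_i \leq c_j$ for $i,j \in \{1,2\}$, some $b \in V$ satisfies $a_i \leq b \leq c_j$ for $i,j \in \{1,2\}$.
\end{defn}

We use interpolation only in the equivalent form of \textbf{Riesz decomposition} \cite[Chapter 2]{Goodearl:book}: with $[0,x] := \{y \in V : 0 \leq y \leq x\}$,
\begin{equation}
\label{Riesz}
[0,x_1+\dots+x_m] = [0,x_1] + \dots + [0,x_m] \qquad (x_1,\dots,x_m \in V^+).
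\end{equation}

A \textbf{functional} on a finite dimensional $\F$-vector space $W$ is an $\F$-linear map $W \to \R$.
A choice of basis identifies $W$ with $\F^d \subseteq \R^d$.
This gives $W$ a topology, independent of the basis, and identifies the functionals on $W$ with the real linear forms on $\R^d$.
The \textbf{dual cone} $C^*$ of a cone $C \subseteq W$ consists of the functionals that are nonnegative on $C$.
For functionals, the words ``linearly independent'' refer to real coefficients, and ``generated'' to nonnegative real coefficients.

We need two standard facts about a closed convex cone $K$ in a finite dimensional real vector space.
\begin{enumerate}
\item[(\textbf{C1})] $K$ is the intersection of the half-spaces $\{f \geq 0\}$, with $f$ linear, that contain it \cite[Corollary 11.7.1]{Rockafellar}.
\item[(\textbf{C2})] If $K$ is nonzero and contains no line, then it is generated by its extreme rays \cite[Corollary 18.5.2]{Rockafellar}.
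\end{enumerate}
Here a ray of $K$ is \textbf{extreme} if, whenever it contains the sum of two elements of $K$, it contains both summands.
Since $\F$ is dense in $\R$, the closure in $\R^d$ of a cone $C \subseteq \F^d$ is a closed convex cone.
Thus (\textbf{C1}) gives
\begin{equation}
\label{Bipolar}
\overline{C} = \{y \in \R^d : f(y) \geq 0 \text{ for all } f \in C^*\}.
\end{equation}

Nothing else will be quoted in the proof, but several of its ideas have earlier sources.
Lemma \ref{Dual} is classical.
It combines the Riesz--Kantorovich formula for the infimum of two functionals with Yudin's theorem that closed lattice cones in finite dimensions are simplicial (see \cite{AliprantisTourky}); we prove it for completeness.
Convexity methods were applied to finite rank dimension groups by Effros and Shen, who classified the simple ones \cite[Theorem 1.4]{EffrosShen:Geometry}, and our treatment of the quotient follows their geometric picture.
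The change of coordinates in Lemma \ref{Perturb} also appears in \cite[Lemma 4.1]{CaillotWehrung}.
Adjusting positive lifts by Riesz decomposition, as in Lemma \ref{Lift}, is a familiar device in the theory of ideals of interpolation groups (see \cite{Goodearl:book}).

Finally, the two conditions in Lemma \ref{Induction} come from work of Handelman.
The first is the vector space form of his criterion for a group to be ultrasimplicial \cite[Proposition 1]{Handelman:Ultra}.
The second is what he showed to be necessary for a limit over a sequence, rather than over a net \cite[Theorem 2]{Handelman:RealDG}.
Our contribution is the induction which verifies both conditions directly.

\section{Outline of the proof}
Call a basis of $V$ \textbf{positive} if it is contained in $V^+$.
We are looking for positive bases $B_1,B_2,\dots$ such that
\begin{equation}
\label{Goal}
\cone(B_1) \subseteq \cone(B_2) \subseteq \cdots \quad\text{and}\quad \bigcup_{m} \cone(B_m) = V^+.
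\end{equation}
These exist as soon as each finite set $X \subseteq V^+$ lies in the cone of a positive basis and $V^+$ is countably generated.

By Lemma \ref{Dual}, the dual cone of $V^+$ has linearly independent generators $f_1,\dots,f_k$.
If they are all strictly positive on $X$, a perturbation argument (Lemma \ref{Perturb}) gives the required basis.
In general, we take a maximal cone $P$ among the cones $V^+ \cap \ker f_i$ and divide by the ideal $I = P-P$.
Maximality ensures that the perturbation argument applies in $V/I$.
Lemma \ref{Lift} lifts the resulting basis to $V^+$ in such a way that every element of $X$ is a nonnegative combination of the lifts plus a remainder in $P$.
The remainders lie in a space of smaller dimension, so induction takes care of them.
The same induction yields countable generation.

\section{The proof in detail}
In this section, $(V,V^+)$ is a directed ordered vector space of finite dimension $n$ with Riesz interpolation.

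\begin{lemma}
\label{Dual}
If $n \geq 1$, then $K := (V^+)^*$ is generated by linearly independent functionals $f_1,\dots,f_k$, with $k \geq 1$.
\end{lemma}

\begin{proof}
Since $V^+$ spans $V$, the closed convex cone $K$ contains no line, and we may choose coordinates so that $\F_{\geq 0}^n \subseteq V^+$.
Then $V^+$ misses the open set $(-\infty,0)^n$, so $K \neq \{0\}$ by \eqref{Bipolar}.
By (\textbf{C2}), it now suffices to show that nonzero functionals on distinct extreme rays of $K$ are linearly independent.

Write $f \leq g$ for $g-f \in K$.
We claim that if $f,g$ span distinct extreme rays and $g' \in K$, then
\begin{equation}
\label{Cancel}
f \leq g + g' \quad\Longrightarrow\quad f \leq g'.
\end{equation}
For $x \in V^+$, put
\[ h(x) := \inf \{f(y) + g(x-y) : y \in [0,x]\} \geq 0. \]
This function is $\F_{\geq 0}$-homogeneous, and it is additive by \eqref{Riesz}, so it extends to a functional on $V = V^+ - V^+$.
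Taking $y=x$ and $y=0$ shows that $0 \leq h \leq f$ and $0 \leq h \leq g$.
Thus $h$ lies on both extreme rays, and $h=0$.
If $f \leq g+g'$, then for all $x \in V^+$ and $y \in [0,x]$,
\[ (f-g')(x) = (f-g')(y) + (f-g')(x-y) \leq f(y) + g(x-y). \]
Hence $f - g' \leq h = 0$, which proves \eqref{Cancel}.

Now suppose that nonzero functionals on distinct extreme rays satisfy a nontrivial linear relation.
Scale it so that one of them, $f$, has coefficient $1$, move the negative terms to the other side, and discard the positive terms other than $f$.
This gives $f \leq g_1 + \dots + g_m$, where $m \geq 0$ and each $g_j$ spans an extreme ray different from that of $f$.
Removing the $g_j$ one at a time by \eqref{Cancel}, we get $f \leq 0$, a contradiction.
\end{proof}

The next lemma does not involve interpolation.

\begin{lemma}
\label{Perturb}
Let $C$ be a cone in a finite dimensional $\F$-vector space $W$, and let $D$ be a dense subset of $C$.
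Suppose that $C^*$ is generated by linearly independent functionals $f_1,\dots,f_r$, with $r \geq 1$, all of which are strictly positive on a finite set $X \subseteq W$.
Then $W$ has a basis $B \subseteq D$ such that $X \subseteq \cone(B)$.
\end{lemma}

\begin{proof}
Identify $W$ with $\F^d$, and extend $f_1,\dots,f_r$ to a basis $f_1,\dots,f_d$ of the linear forms on $\R^d$.
After adding a large multiple of $f_1$ to each of $f_{r+1},\dots,f_d$, we may assume that all $d$ forms are strictly positive on $X$.
In other words, the elements of $X$ have strictly positive coordinates in the dual basis $e_1,\dots,e_d$ of $\R^d$.

By \eqref{Bipolar}, each $e_j$ lies in $\overline{C} = \overline{D}$.
Choose $b_j \in D$ close to $e_j$.
If the approximation is good enough then, by continuity of matrix inversion, $B = \{b_1,\dots,b_d\}$ is still a basis of $\R^d$ in which the elements of $X$ have strictly positive coordinates.
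As $B \subseteq \F^d$, it is also a basis of $\F^d$ over $\F$, so these coordinates belong to $\F$.
\end{proof}

\begin{lemma}
\label{Lift}
Let $f \in (V^+)^*$, and set $P := V^+ \cap \ker f$ and $I := P-P$.
Let $b_1,\dots,b_d \in V^+$, and let $X$ be a finite subset of $V^+$ such that
\[ X \subseteq \cone(b_1,\dots,b_d) + I. \]
Then there are $b_j' \in V^+ \cap (b_j+I)$ such that
\[ X \subseteq \cone(b_1',\dots,b_d') + P. \]
\end{lemma}

\begin{proof}
Take $x \in X$, and write $x = \sum_j a_j b_j + p - q$ with $a_j \in \F_{\geq 0}$ and $p,q \in P$.
Since $x \geq 0$, we have $0 \leq q \leq \sum_j a_j b_j + p$.
So \eqref{Riesz} gives
\[ q = \sum_j a_j c_j + p', \qquad c_j \in [0,b_j], \quad p' \in [0,p], \]
where we take $c_j = 0$ if $a_j = 0$.
As $f(q) = f(p) = 0$, the elements $c_j$ and $p-p'$ lie in $P$.
Put $b_j' := b_j - c_j \in V^+ \cap (b_j + I)$.
Then
\[ x = \sum_j a_j b_j' + (p-p') \quad\text{and}\quad b_j = b_j' + c_j. \]
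Thus replacing the $b_j$ by the $b_j'$ enlarges $\cone(b_1,\dots,b_d)+P$ to a cone containing $x$, and it leaves $\cone(b_1,\dots,b_d)+I$ unchanged.
Repeat this for each element of $X$ in turn.
\end{proof}

\begin{lemma}
\label{Induction}
The following hold.
\begin{enumerate}
\item[(i)] Every finite set $X \subseteq V^+$ is contained in $\cone(B)$ for some positive basis $B$ of $V$.
\item[(ii)] $V^+ = \cone(S)$ for some countable set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
For $n \geq 1$, take $f_1,\dots,f_k$ from Lemma \ref{Dual}, and set
\[ P_i := V^+ \cap \ker f_i, \qquad I_i := P_i - P_i. \]
Since $I_i \subseteq \ker f_i$, we have $\dim I_i < n$ and $I_i \cap V^+ = P_i$.
Moreover, $[0,x] \subseteq P_i$ for $x \in P_i$, so the directed space $(I_i,P_i)$ inherits \eqref{Riesz}.
The inductive hypothesis therefore applies to each $(I_i,P_i)$.

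(i)
Let $P$ be maximal under inclusion among $P_1,\dots,P_k$, and relabel so that $P_i = P$ exactly when $1 \leq i \leq r$.
Put $I := P-P$, and let $\pi:V \to V/I$ be the quotient map.
We identify functionals on $V/I$ with functionals on $V$ that vanish on $P$.
A combination $\sum_i t_i f_i$ with all $t_i \geq 0$ vanishes on $P$ if and only if $P \subseteq P_i$ whenever $t_i > 0$.
By maximality, this means that $t_i = 0$ for $i > r$.
Hence $\pi(V^+)^*$ is generated by $f_1,\dots,f_r$.
These functionals are strictly positive on $\pi(X \setminus P)$, because $P_1 = \dots = P_r = P$.

Apply Lemma \ref{Perturb} to $\pi(X \setminus P)$, with $C = D = \pi(V^+)$.
We obtain $b_1,\dots,b_d \in V^+$ whose images form a basis of $V/I$ and, since $\pi(P) = \{0\}$, satisfy
\[ \pi(X) \subseteq \cone(\pi(b_1),\dots,\pi(b_d)). \]
By Lemma \ref{Lift}, we can change the $b_j$ within $V^+$, without changing their images, so that
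\[ X \subseteq \cone(b_1,\dots,b_d) + Y \]
for some finite set $Y \subseteq P$.
By induction, $Y \subseteq \cone(B')$ for a basis $B' \subseteq P$ of $I$.
Then $B := B' \cup \{b_1,\dots,b_d\}$ is a positive basis of $V$, and $X \subseteq \cone(B)$.

(ii)
By induction, $P_i = \cone(S_i)$ with $S_i$ countable.
Let $D$ be a countable dense subset of $V^+$.
If $x \in V^+$ lies in none of the $P_i$, then $x \in \cone(D)$, by Lemma \ref{Perturb} with $C=V^+$ and $X=\{x\}$.
So we may take $S := D \cup S_1 \cup \dots \cup S_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainResult}]
By Lemma \ref{Induction} (ii), we can write $V^+ = \cone(s_1,s_2,\dots)$.
Starting from $B_0 := \varnothing$, use Lemma \ref{Induction} (i) to choose positive bases $B_m$ with
\[ B_{m-1} \cup \{s_m\} \subseteq \cone(B_m) \qquad (m \geq 1). \]
Then \eqref{Goal} holds.

Let $\phi_m:\F^n \to V$ be a linear isomorphism that carries the standard basis onto $B_m$.
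The maps $\phi_{m+1}^{-1} \circ \phi_m$ preserve $\F_{\geq 0}^n$, and the $\phi_m$ identify the inductive system that they define with
\[ (V,\cone(B_1)) \xrightarrow{\ \mathrm{id}\ } (V,\cone(B_2)) \xrightarrow{\ \mathrm{id}\ } \cdots. \]
By \eqref{Goal}, the limit of this system is $(V,V^+)$, both as an ordered vector space and as an ordered group.
\end{proof}

\begin{remark*}
It matters that functionals take values in $\R$ rather than in $\F$.
For example, the $\Q$-vector space $\Q + \Q\sqrt{2}$, with the total order inherited from $\R$, has no nonzero positive $\Q$-valued functional.
It is therefore not of the form given in Theorem 4.3 of the 2011 arXiv version of \cite{Tikuisis}, in which some coordinate is always nonnegative on the positive cone.
The argument above covers such spaces with no extra work.
\end{remark*}

\section{Consequences}
The application to ordered groups in \cite[Section 5]{Tikuisis} can be read off from \eqref{Goal}.

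\begin{cor}[Tikuisis]
\label{QSimplicial}
Every directed ordered $\Q$-vector space $(V,V^+)$ of finite dimension $n$ with Riesz interpolation is, as an ordered group, the limit of a sequence of copies of $(\Z^n,\Z_{\geq 0}^n)$.
In particular, this holds for $V = G \otimes_{\Z} \Q$, ordered by $\cone(G^+ \otimes 1)$, whenever $(G,G^+)$ is a directed ordered free abelian group of rank $n$ with Riesz interpolation.
\end{cor}

\begin{proof}
Take positive bases as in \eqref{Goal}.
Dividing $B_2,B_3,\dots$ successively by suitable positive integers, we arrange that the coordinates of the elements of $B_m$ in the basis $B_{m+1}$ all lie in $m!\,\Z_{\geq 0}$.
If the coordinates of $x \in V$ in the basis $B_1$ have common denominator $q$, then its coordinates in $B_m$ are integers for all $m > q$.
If $x \in V^+$, they are also nonnegative for large $m$.
Thus $V$ is the increasing union of the $\Z$-spans of the $B_m$, and $V^+$ is the increasing union of their $\Z_{\geq 0}$-spans.
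This proves the first statement.
For the second, clearing denominators shows that $G \otimes_{\Z} \Q$ is a directed ordered vector space with Riesz interpolation.
\end{proof}

\end{document}
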